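\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}{Conjecture}
\newtheorem{CLA}{Claim}
\newtheorem*{RESTATED}{Lemma \ref{lem:main}}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\pbar}{\overline{\varphi}}
\newcommand{\psbar}{\overline{\psi}}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{The treewidth of class 2 graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple graph with maximum degree $\Delta$ is \emph{class 1} if its edges can
be properly colored with $\Delta$ colors, and \emph{class 2} otherwise. By a
1965 theorem of Vizing, a graph of treewidth $k$ is class 1 whenever
$\Delta\ge 2k$. Bruhn, Gellert and Lang conjectured that $\Delta\ge k+\sqrt{k}$
already suffices. They proved the fractional version of their conjecture, but
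for the chromatic index itself the bound had only been lowered to $2k-1$. In
this paper, we show that every class 2 graph has treewidth greater than
$\Delta-8\sqrt{\Delta}$. In particular, $\Delta\ge k+12\sqrt{k}$ suffices for
every $k$, and the largest maximum degree of a class 2 graph of treewidth $k$
is $k+\Theta(\sqrt{k})$. This proves the conjecture up to the constant in front
of $\sqrt{k}$. The conjectured value $1$ of that constant remains open.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{chromatic index}
$\chi'(G)$ of a graph $G$ is the least number of colors that can be assigned to
its edges so that edges with a common end get different colors.
Vizing~\cite{Vizing64} proved that $\Delta(G)\le\chi'(G)\le\Delta(G)+1$, where
$\Delta(G)$ is the maximum degree. The graph is \emph{class 1} when the lower
bound is attained, and \emph{class 2} when it is not. Telling the two classes
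apart is NP-complete~\cite{Holyer}. The simplest reason for being class 2 is
being \emph{overfull}, that is, having more than
$\Delta(G)\lfloor |V(G)|/2\rfloor$ edges.

We study how large the maximum degree of a class 2 graph can be in terms of its
treewidth. Recall that $G$ has \emph{treewidth} at most $k$ if it is a subgraph
of a chordal graph with no clique on $k+2$ vertices. Such a graph is
\emph{$k$-degenerate}: each of its subgraphs has a vertex of degree at most $k$.
Hence it is class 1 if $\Delta(G)\ge 2k$, by another theorem of
Vizing~\cite{Vizing65}. Bruhn, Gellert and Lang~\cite{BGL} predicted that for
treewidth the factor $2$ is unnecessary.

\begin{CON}[Bruhn, Gellert and Lang]\label{con:BGL}
Every graph $G$ of treewidth $k$ with $\Delta(G)\ge k+\sqrt{k}$ is class 1.
\end{CON}

They showed that these graphs have no overfull subgraph of the same maximum
degree, which gives the fractional version of the conjecture. They also showed
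that the bound would be sharp for infinitely many $k$, and they improved
Vizing's bound from $2k$ to $2k-1$ for $k\ge4$. As far as we know, no bound of
the form $(2-\varepsilon)k$ with fixed $\varepsilon>0$ has been obtained.

Two strong general results on class 2 graphs do not give such a bound. Cao and
Chen~\cite{CaoChen} proved that edge-chromatic critical graphs have average
degree $(1-o(1))\Delta$, but the average degree of a graph of treewidth $k$ can
be close to $2k$. The recent theorem of Chen, Folz and Shan~\cite{CFS} on the
Overfull Conjecture implies Conjecture~\ref{con:BGL} for large graphs with at
most $4\Delta(G)+4$ vertices, but the conjecture places no restriction on the
order. Our main result is the following.

\begin{THM}\label{thm:main}
If $G$ is a class 2 graph with maximum degree $\Delta$ and treewidth at most
$k$, then $k>\Delta-8\sqrt{\Delta}$.
\end{THM}

For $k\ge2$, let $f(k)$ be the largest maximum degree of a class 2 graph of
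treewidth at most $k$. Theorem~\ref{thm:main} determines both the leading term
of $f(k)$ and the order of the second term.

\begin{COR}\label{cor:main}
For every $k\ge2$,
\[
k+\sqrt{k}-2\;\le\; f(k)\;<\;k+\min\bigl\{12\sqrt{k},\ 8\sqrt{k}+64\bigr\}.
\]
\end{COR}

The lower bound comes from powers of paths, as in~\cite{BGL}. We stress that
Corollary~\ref{cor:main} falls short of Conjecture~\ref{con:BGL}, which asserts
that $f(k)<k+\sqrt{k}$. What is left of the conjecture is the range
$k+\sqrt{k}\le\Delta(G)<k+12\sqrt{k}$.

The proof rests on a new adjacency lemma. Its starting point is the idea behind
the short-kite lemma of Cao, Chen and Shan~\cite{CCS}. One path on four vertices
that begins with the uncolored edge says little about the colors missing at its
last vertex. Two such paths say more, because uncoloring a different edge can
expose a multifan. The kite and fork lemmas of Cao, Chen, Jing and
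Shan~\cite{CCJS} also combine two paths. Those lemmas concern Kierstead paths,
whose edges carry colors missing at earlier vertices. We instead take two paths
whose last edges have the same, arbitrary, color. The pigeonhole principle
provides such a pair as soon as there are more than $\Delta$ candidates for the
last edge, and this is the source of the term $\sqrt{\Delta}$.

Section~\ref{sec:prelim} collects notation and known facts.
Section~\ref{sec:proof} states the adjacency lemma and derives
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from it. The lemma is proved
in Section~\ref{sec:lemma}.

\section{Definitions and Preliminary Results}\label{sec:prelim}

Let $G$ be a graph with maximum degree $\Delta$. The \emph{deficiency} of a
vertex $v$ is $\df(v)=\Delta-d_G(v)$. We write $N(v)$ for the neighborhood of
$v$. For $C\subseteq V(G)$, we write $N(C)$ for the set of vertices outside $C$
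that have a neighbor in $C$.

An edge $e$ of a class 2 graph $G$ is \emph{critical} if $G-e$ has a proper
edge coloring with the colors $1,\dots,\Delta$. The set of these colorings is
denoted by $\CC^\Delta(G-e)$. Since $\chi'\le\Delta+1$ holds for all graphs, a
minimal subgraph of $G$ that is not edge $\Delta$-colorable still has maximum
degree $\Delta$. Thus every class 2 graph contains a connected class 2 subgraph
with the same maximum degree in which all edges are critical.

Let $\varphi\in\CC^\Delta(G-e)$. A color is \emph{missing} at a vertex $v$ if no
edge at $v$ has that color, and $\pbar(v)$ is the set of colors missing at $v$.
So $|\pbar(v)|=\df(v)+1$ if $v$ is an end of $e$, and $|\pbar(v)|=\df(v)$
otherwise. A set of vertices is \emph{elementary} if no color is missing at two
of its members.

For distinct colors $\alpha$ and $\beta$, an \emph{$(\alpha,\beta)$-chain} is a
component of the spanning subgraph formed by the edges of these two colors. It
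is an even cycle or a path, possibly with only one vertex. If $\alpha$ or
$\beta$ is missing at $v$, then the chain containing $v$ is a path and $v$ is an
end of it. Exchanging $\alpha$ and $\beta$ on one chain keeps the coloring
proper, and is called a \emph{Kempe change}.

\subsection{Multifans and Treewidth}

Let $xu$ be a critical edge of a class 2 graph $G$, and let
$\varphi\in\CC^\Delta(G-xu)$. Define
\[
Z_\varphi(x,u)=\{z\in N(u)\setminus\{x\}:\ \varphi(uz)\in\pbar(x)\}.
\]
The edges from $u$ to $x$ and to the vertices of $Z_\varphi(x,u)$ form a
\emph{multifan} centered at $u$, in the terminology of~\cite{SSTF}. The vertex
set of a multifan is elementary~\cite[Theorem~2.1]{SSTF}. In particular, every
color missing at $x$ appears on an edge at $u$. We need only the following
consequence.

\begin{LEM}\label{lem:fan}
The set $\{x,u\}\cup Z_\varphi(x,u)$ is elementary, and
$|Z_\varphi(x,u)|=\df(x)+1$.
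\end{LEM}

We also use the theorem of Vizing mentioned in the introduction.

\begin{LEM}[Vizing~\cite{Vizing65}]\label{lem:degenerate}
A $k$-degenerate graph with maximum degree at least $2k$ is class 1.
\end{LEM}

Treewidth enters through the next lemma, which is a standard property of
elimination orderings.

\begin{LEM}\label{lem:leaf}
Let $s$ be a positive integer, and let $G$ be a connected graph of treewidth at
most $k$ with more than $s$ vertices. Then there are a set $C\subseteq V(G)$ and
a vertex $v\in C$ such that
\begin{enumerate}[(a)]
\item $G[C]$ is connected, $|C|>s$, and $|N(C)|\le k$;
\item every component of $G[C]-v$ has at most $s$ vertices.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $G'\supseteq G$ be a chordal graph on $V(G)$ with no clique on $k+2$
vertices. Take a perfect elimination ordering of $G'$. The later neighbors of
each vertex then form a clique of $G'$, so there are at most $k$ of them. For
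$v\in V(G)$, consider the subgraph of $G$ induced by $v$ and all earlier
vertices, and let $C(v)$ be the vertex set of its component containing $v$.

Let $y\in N(C(v))$. Then $y$ is later than $v$. Take a shortest path in $G'$
from $v$ to $y$ whose inner vertices lie in $C(v)$. If it had an inner vertex,
then the earliest one would have two later neighbors on the path. These would be
adjacent in $G'$, and the path could be shortened. So $y$ is a later neighbor of
$v$ in $G'$, and hence $|N(C(v))|\le k$.

For the last vertex $v$ we have $C(v)=V(G)$. So we may let $v$ be the first
vertex with $|C(v)|>s$, and put $C=C(v)$. Each component of $G[C]-v$ has vertex
set $C(v')$, where $v'$ is its last vertex. As $v'$ is earlier than $v$, this
gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemma~\ref{lem:fan} shows that the vertices of a multifan have total deficiency
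less than $\Delta$. One step further from the uncolored edge, a color may be
missing at two vertices; see the example in~\cite{CCS}. Our adjacency lemma says
that a bound of the same order nevertheless holds there on average.

\begin{LEM}\label{lem:main}
Let $G$ be a class 2 graph with maximum degree $\Delta$, let $xu$ be a critical
edge, let $\varphi\in\CC^\Delta(G-xu)$, and put $Z=Z_\varphi(x,u)$. Suppose that
$Y\subseteq V(G)\setminus(Z\cup\{x,u\})$ and that $9\le\df(w)\le\df(x)$ for all
$w\in Y$. Then
\[
\sum_{w\in Y}|N(w)\cap Z|\,\bigl(\df(w)-9\bigr)\le 11\Delta|Z|.
\]
\end{LEM}

We postpone its proof to Section~\ref{sec:lemma}. To apply it, we find about
$\sqrt{\Delta}$ deficient vertices that have almost all their neighbors in one
set of at most $k$ vertices. We then uncolor an edge at the most deficient of
them. This makes $Z$ too large for the others to avoid.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
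Write $r=\sqrt{\Delta}$, and suppose that $\Delta-k\ge8r$. Passing to a
subgraph, we may assume that $G$ is connected and that all its edges are
critical. By Lemma~\ref{lem:degenerate} we have $k>\Delta/2$. Hence
$8r<\Delta/2$, that is,
\begin{equation}\label{eq:r}
r>16.
\end{equation}
Let $s=\lfloor4r\rfloor$. Then $|V(G)|>\Delta>s$ and
\begin{equation}\label{eq:gap}
\Delta-k-s\ge4r.
\end{equation}

Take $C$ and $v$ from Lemma~\ref{lem:leaf}, and put $X=C\setminus\{v\}$ and
$K=N(C)$. Thus $|X|\ge s$ and $|K|\le k$. A vertex $w\in X$ has at most $s-1$
neighbors in $X$, so it has at most $s$ neighbors in $C$. Its other neighbors
lie in $K$. Therefore
\begin{equation}\label{eq:X}
|N(w)\cap K|\ge\Delta-\df(w)-s
\quad\text{and}\quad \df(w)\ge4r
\qquad\text{for all } w\in X,
\end{equation}
where the second inequality follows from the first one and~\eqref{eq:gap}.

Choose $x\in X$ of maximum deficiency. Since $G[C]$ is connected, $x$ has a
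neighbor $u\in C$. Let $\varphi\in\CC^\Delta(G-xu)$ and $Z=Z_\varphi(x,u)$. Then
$Z\subseteq N(u)\subseteq C\cup K$.

Let $t=|Z\cap X|$. The $t+1$ vertices of $(Z\cap X)\cup\{x\}$ miss pairwise
disjoint sets of colors by Lemma~\ref{lem:fan}, and each of them misses at least
$4r$ colors by~\eqref{eq:X}. So $t+1\le r/4$. Allowing for the vertex $v$, we get
\begin{equation}\label{eq:ZK}
|Z\cap K|\ge|Z|-t-1\ge|Z|-\frac r4.
\end{equation}
Let $Y=X\setminus(Z\cup\{x,u\})$. By~\eqref{eq:r},
\begin{equation}\label{eq:Y}
|Y|\ge s-t-2\ge\frac{15r}{4}-2>\frac{29r}{8}.
\end{equation}
By~\eqref{eq:X} and the choice of $x$, the set $Y$ satisfies the hypotheses of
Lemma~\ref{lem:main}.

Fix $w\in Y$, and put $p=\df(w)-9$ and $q=|N(w)\cap Z|$. The sets $N(w)\cap K$
and $Z\cap K$ both lie in $K$, which has at most $k$ elements. So
\eqref{eq:gap}, \eqref{eq:X} and~\eqref{eq:ZK} give
\[
q\ge\bigl(\Delta-\df(w)-s\bigr)+\Bigl(|Z|-\frac r4\Bigr)-k
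\ge|Z|-\df(w)+\frac{15r}{4}.
\]
Let $m=51r/16$. By~\eqref{eq:r} we have $m<15r/4-9$. Also,
$4r\le\df(w)\le\df(x)<|Z|$. It follows that
\[
p\ge m,\qquad q\ge m,\qquad p+q\ge|Z|+m.
\]
The first two inequalities give $(p-m)(q-m)\ge0$, and so
$pq\ge m(p+q-m)\ge m|Z|$. Summing over $w\in Y$ and using~\eqref{eq:Y}, we obtain
\[
\sum_{w\in Y}|N(w)\cap Z|\,\bigl(\df(w)-9\bigr)
>\frac{29}{8}\cdot\frac{51}{16}\,\Delta|Z|>11\Delta|Z|.
\]
This contradicts Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:main}]
Consider a class 2 graph with maximum degree $\Delta$ and treewidth at most $k$.
By Theorem~\ref{thm:main}, $\Delta<k+8\sqrt{\Delta}$. Since $\Delta<2k$ by
Lemma~\ref{lem:degenerate}, this gives $\Delta<k+12\sqrt{k}$. Solving the same
inequality for $\sqrt{\Delta}$ gives
$\sqrt{\Delta}<4+\sqrt{k+16}\le\sqrt{k}+8$, and hence $\Delta<k+8\sqrt{k}+64$.

For the lower bound, choose
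$j\in\{\lceil\sqrt{k}\rceil-2,\lceil\sqrt{k}\rceil-1\}$ so that $\Delta=k+j$ is
even. Then $0\le j<\sqrt{k}$. On the vertex set $\{1,\dots,\Delta+1\}$, join two
vertices if they differ by at most $k$. This graph is chordal with clique number
$k+1$, so its treewidth is $k$. The vertex $k+1$ is adjacent to all the others,
so the maximum degree is $\Delta$. Exactly $j(j+1)/2$ pairs of vertices are
nonadjacent, and $j(j+1)<k+j=\Delta$. The graph therefore has more than
$\Delta^2/2$ edges. So it is overfull, and thus class 2.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

We begin with a forbidden configuration, shown in Figure~\ref{fig:twig}. It
consists of two paths $xuz_1w_1$ and $xuz_2w_2$ whose last edges have the same
color, together with one further edge $z_1w_3$. Uncoloring the two last edges
produces a multifan at $u$ in which one color is missing twice, so Vizing's
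recoloring can be applied to $xu$. The colors missing at $w_1,w_2,w_3$ are
chosen so that the two edges can then be colored again.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=0.95,
 v/.style={draw,circle,minimum size=0.65cm,inner sep=0pt}]
\node[v,label=right:{$\{\alpha_1,\alpha_2\}$}] (x) at (0,1.4) {$x$};
\node[v,label=right:{$\{1\}$}] (u) at (0,0) {$u$};
\node[v] (z1) at (-1.8,-1.4) {$z_1$};
\node[v] (z2) at (1.8,-1.4) {$z_2$};
\node[v,label=below:{$\{\gamma\}$}] (w3) at (-3,-3) {$w_3$};
\node[v,label=below:{$\{\alpha_1,\beta\}$}] (w1) at (-0.6,-3) {$w_1$};
\node[v,label=below:{$\{1,\alpha_2\}$}] (w2) at (1.8,-3) {$w_2$};
\draw[dashed] (x)--(u);
\draw (u)--node[left=3pt]{$\alpha_1$}(z1);
\draw (u)--node[right=3pt]{$\alpha_2$}(z2);
\draw (z1)--node[left=2pt]{$\beta$}(w3);
\draw (z1)--node[right=2pt]{$\gamma$}(w1);
\draw (z2)--node[right]{$\gamma$}(w2);
\end{tikzpicture}
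\caption{The configuration of Lemma~\ref{lem:twig}. The dashed edge is
uncolored, and the colors in braces are missing at the vertex beside them.}
\label{fig:twig}
\end{figure}

\begin{LEM}\label{lem:twig}
Let $G$ be a class 2 graph, let $xu$ be a critical edge, and let
$\psi\in\CC^\Delta(G-xu)$. There are no distinct vertices
$z_1,z_2,w_1,w_2,w_3$ outside $\{x,u\}$ and distinct colors
$1,\alpha_1,\alpha_2,\beta,\gamma$ for which all of the following hold:
\begin{enumerate}[(a)]
\item $1\in\psbar(u)\cap\psbar(w_2)$;
\item for $i=1,2$, the edge $uz_i$ has color $\alpha_i$, and
      $\alpha_i\in\psbar(x)\cap\psbar(w_i)$;
\item the edge $z_1w_3$ has color $\beta$, and $\beta\in\psbar(w_1)$;
\item the edges $z_1w_1$ and $z_2w_2$ have color $\gamma$, and
      $\gamma\in\psbar(w_3)$.
\end{enumerate}
\end{LEM}

\begin{proof}
Suppose that such vertices and colors exist, and uncolor $z_1w_1$ and $z_2w_2$.
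Now $\gamma$ is missing at each of $z_1,z_2,w_1,w_2,w_3$. For $i=1,2$, let $P_i$
be the $(1,\gamma)$-chain containing $z_i$. It is a path with $z_i$ as an end.
The vertex $w_2$ misses both $1$ and $\gamma$, so it lies on neither path.
Kempe changes on $P_1$ and $P_2$ do not affect the colors
$\alpha_1,\alpha_2,\beta$.

\smallskip
\noindent{\bf Case 1: $u\notin V(P_1)$.}
Make a Kempe change on $P_1$. Then $1$ is missing at both $u$ and $z_1$. Recolor
$uz_1$ with $1$, and give the color $\alpha_1$ to both $xu$ and $z_1w_1$. One of
$1$ and $\gamma$ is missing at $z_2$, and both are missing at $w_2$. So $z_2w_2$
can be colored as well.

\smallskip
\noindent{\bf Case 2: $u\in V(P_1)$.}
Since $1$ is missing at $u$, the ends of $P_1$ are $z_1$ and $u$. Hence
$P_2\ne P_1$. Make a Kempe change on $P_2$. Then $1$ is missing at both $u$ and
$z_2$. Recolor $uz_2$ with $1$, and give the color $\alpha_2$ to both $xu$ and
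$z_2w_2$.

The color $\gamma$ is still missing at $z_1$. As $P_2$ has at most one end other
than $z_2$, it is also still missing at one of $w_1$ and $w_3$. If it is missing
at $w_1$, color $z_1w_1$ with $\gamma$. Otherwise, recolor $z_1w_3$ with
$\gamma$ and color $z_1w_1$ with $\beta$.

\smallskip
In both cases we have colored all edges of $G$ properly with $\Delta$ colors, a
contradiction.
\end{proof}

In Lemma~\ref{lem:twig}, each of the five colors has to be missing at only one
of $w_1,w_2,w_3$. This will allow us to produce the configuration by five Kempe
changes that do not interfere with one another.

\begin{RESTATED}
Let $G$ be a class 2 graph with maximum degree $\Delta$, let $xu$ be a critical
edge, let $\varphi\in\CC^\Delta(G-xu)$, and put $Z=Z_\varphi(x,u)$. Suppose that
$Y\subseteq V(G)\setminus(Z\cup\{x,u\})$ and that $9\le\df(w)\le\df(x)$ for all
$w\in Y$. Then
\[
\sum_{w\in Y}|N(w)\cap Z|\,\bigl(\df(w)-9\bigr)\le 11\Delta|Z|.
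\]
\end{RESTATED}

\begin{proof}
We may assume that $1\in\pbar(u)$. By Lemma~\ref{lem:fan}, $1\notin\pbar(x)$.
Give each $w\in Y$ the \emph{weight} $\omega(w)=\df(w)-9$, and let $\omega(Y')$
denote the total weight of a set $Y'\subseteq Y$. Note that
\begin{equation}\label{eq:weight}
0\le\omega(w)<|Z|\le\Delta\qquad\text{for all } w\in Y.
\end{equation}
The sum to be bounded is the sum of $\omega(w)$ over all edges $zw$ with
$z\in Z$ and $w\in Y$. All chains below are taken with respect to $\varphi$.

Let $c$ be a color. A \emph{guard set} for $c$ is a set $B$ whose members are
edges of color $c$, or vertices of $\{x,u\}$ at which $c$ is missing. Suppose
that $w\in Y$ and $c\notin\pbar(w)$. A color $\delta\in\pbar(w)$ is \emph{safe}
for $w$ if the $(c,\delta)$-chain containing $w$ contains no member of $B$. A
Kempe change on that chain then makes $c$ missing at $w$ and leaves the members
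of $B$ as they were.

We say that $w\in Y$ is \emph{$(c,B)$-free} if $c\in\pbar(w)$ or at least ten
colors are safe for $w$. Otherwise $w$ is \emph{$(c,B)$-blocked}.

\begin{CLA}\label{cla:blocked}
If the guard set $B$ consists of $a$ edges and $b$ vertices, then the
$(c,B)$-blocked vertices have total weight at most $(2a+b)\Delta$.
\end{CLA}

\begin{proof}
For a blocked vertex $w$, at least $|\pbar(w)|-9=\omega(w)$ colors of $\pbar(w)$
are not safe. Fix a color $\delta\ne c$. If $\delta\in\pbar(w)$ is not safe for
$w$, then $w$ is an end of a $(c,\delta)$-chain that contains a member of $B$.
The chain through an edge of $B$ has at most two ends. The chain through a
vertex of $B$ has that vertex as an end, so it has at most one end in $Y$. Thus
$\delta$ arises in this way for at most $2a+b$ vertices $w$. Summing over
$\delta$ proves the claim.
\end{proof}

For an edge $zw$ with $z\in Z$ and $w\in Y$, let
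\[
F(z,w)=\bigl\{w'\in N(z)\cap Y:\
w\text{ is }(\varphi(zw'),\{zw'\})\text{-free}\bigr\}.
\]
Call the edge $zw$ \emph{good} if it satisfies the following four conditions.
\begin{enumerate}[(G1)]
\item $\varphi(zw)\ne1$.
\item $w$ is $(1,\{u\})$-free.
\item $w$ is $(\varphi(uz),\{uz,x\})$-free.
\item $\omega(F(z,w))>6\Delta$.
\end{enumerate}

\begin{CLA}\label{cla:bad}
For each $z\in Z$, the vertices $w\in N(z)\cap Y$ for which $zw$ is not good
have total weight at most $10\Delta$.
\end{CLA}

\begin{proof}
Let $W=N(z)\cap Y$ and $M=\omega(W)$. We may assume that $M>10\Delta$. At most
one vertex of $W$ violates (G1), and its weight is at most $\Delta$. By
Claim~\ref{cla:blocked}, the vertices violating (G2) have total weight at most
$\Delta$, and those violating (G3) have total weight at most $3\Delta$.

Let $S$ be the set of vertices of $W$ violating (G4). Consider the sum of
$\omega(w)\omega(w')$ over all pairs $(w,w')$ with $w\in S$ and
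$w'\in W\setminus F(z,w)$. Summing first over $w'$ shows that it is at least
$\omega(S)(M-6\Delta)$. For fixed $w'$, every $w$ that occurs is
$(\varphi(zw'),\{zw'\})$-blocked. So summing first over $w$ and using
Claim~\ref{cla:blocked} shows that the sum is at most $2\Delta M$. Hence
\[
\omega(S)\le\frac{2\Delta M}{M-6\Delta}\le5\Delta.
\]
The four bounds add up to $10\Delta$.
\end{proof}

\begin{CLA}\label{cla:good}
No two good edges have the same color.
\end{CLA}

\begin{proof}
Suppose that $z_1w_1$ and $z_2w_2$ are distinct good edges of color $\gamma$,
where $z_1,z_2\in Z$ and $w_1,w_2\in Y$. These four vertices are distinct. Put
$\alpha_i=\varphi(uz_i)$ for $i=1,2$. The colors $1,\alpha_1,\alpha_2,\gamma$
are distinct, by (G1) and because $\varphi$ is proper.

Let $B_\gamma=\{z_1w_1,z_2w_2\}$. By Claim~\ref{cla:blocked}, the
$(\gamma,B_\gamma)$-blocked vertices have total weight at most $4\Delta$. At
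most two vertices of $Y$ are joined to $z_1$ by an edge of color $1$ or
$\alpha_2$, and their total weight is at most $2\Delta$. So by (G4) there is a
vertex $w_3\in F(z_1,w_1)$ that is $(\gamma,B_\gamma)$-free and satisfies
\[
\beta:=\varphi(z_1w_3)\notin\{1,\alpha_2\}.
\]
The vertices $w_1$ and $w_2$ are $(\gamma,B_\gamma)$-blocked, since every
$(\gamma,\delta)$-chain containing $w_i$ contains the edge $z_iw_i$. Therefore
$w_3\notin\{w_1,w_2\}$. It follows that the five colors
$1,\alpha_1,\alpha_2,\beta,\gamma$ are distinct.

In each column of the following table, the vertex $w$ is $(c,B)$-free. This
holds by (G2) for the first column, by (G3) for the next two, and by the choice
of $w_3$ for the last two.
\[
\begin{array}{c|ccccc}
c&1&\alpha_1&\alpha_2&\beta&\gamma\\ \hline
B&\{u\}&\{uz_1,x\}&\{uz_2,x\}&\{z_1w_3\}&\{z_1w_1,z_2w_2\}\\
w&w_2&w_1&w_2&w_1&w_3
\end{array}
\]
For each column in which $c$ is not already missing at $w$, choose a color
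$\delta_c$ that is safe for $w$. There are at least ten candidates each time. So
we can make the chosen colors distinct from one another and from
$1,\alpha_1,\alpha_2,\beta,\gamma$.

For each of these columns, make a Kempe change on the $(c,\delta_c)$-chain
containing $w$. The pairs $\{c,\delta_c\}$ are pairwise disjoint, so none of
these changes alters the chain used by another. Let $\psi\in\CC^\Delta(G-xu)$ be
the resulting coloring.

The edges of a color $c$ in the table are affected only by the change made for
the column of $c$. Consequently, in every column, $c$ is missing at $w$ under
$\psi$, the edges of $B$ still have color $c$, and the vertices of $B$ still
miss $c$. These are exactly the conditions (a)--(d) of Lemma~\ref{lem:twig}, a
contradiction.
\end{proof}

By Claim~\ref{cla:bad}, the edges between $Z$ and $Y$ that are not good
contribute at most $10\Delta|Z|$ to the sum. By Claim~\ref{cla:good} there are
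at most $\Delta$ good edges, and by~\eqref{eq:weight} each of them contributes
less than $|Z|$. The sum is therefore at most $11\Delta|Z|$.
\end{proof}

\end{document}
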